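# Large genus asymptotics of linear Hodge integrals over $\overline{\mathcal M}_{g,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large genus asymptotics of the Hodge integrals $\int\psi_1^{d_1}\cdots\psi_n^{d_n}\lambda_k$, uniformly in $k$ and in the exponents $d_i$. One closed formula covers all $0\le k\le g$. At $k=0$ it is the Delecroix–Goujard–Zograf–Zorich asymptotics proved by Aggarwal, and at $k=g$ it is the $\lambda_g$ formula. For $k\le(1-\varepsilon)g$ it holds in the optimal range $n=o(\sqrt g)$.

**Keywords.** Hodge integrals; large genus; intermediate long wave equation; $n$-point function; sticky particles.

## 1 Introduction and results

Let $\psi_1,\dots,\psi_n$ be the cotangent line classes on $\overline{\mathcal M}_{g,n}$, and let $\lambda_k$ be the $k$-th Chern class of the Hodge bundle. The *linear Hodge integrals*
$$\langle\tau_{\mathbf d}\lambda_k\rangle_g:=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\lambda_k,\qquad D:=d_1+\dots+d_n=3g-3+n-k,$$
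are the coefficients of the ELSV formula for Hurwitz numbers [5]. Throughout, $g\ge1$, $j:=g-k$, and
$$L(t):=\log\frac{t/2}{\sin(t/2)}=\sum_{m\ge1}\ell_mt^{2m},\qquad \ell_m=\frac{\zeta(2m)}{m(2\pi)^{2m}}.$$
C. Faber and R. Pandharipande [7, 8] evaluated these integrals for $n=1$ and for $k=g$:
$$b_{g,k}:=\langle\tau_{3g-2-k}\lambda_k\rangle_g=[t^{2g}]\,\frac{e^{L(t)}L(t)^j}{j!},\qquad \langle\tau_{\mathbf d}\lambda_g\rangle_g=\binom{D}{d_1,\dots,d_n}b_{g,g}.\tag{1.1}$$
For $k=0$, V. Delecroix, É. Goujard, P. Zograf and A. Zorich [4] conjectured that, uniformly in $\mathbf d$,
$$\langle\tau_{\mathbf d}\rangle_g\sim\frac1{24^g\,g!}\,\frac{(2D+1)!!}{\prod_i(2d_i+1)!!},\qquad g\to\infty.\tag{1.2}$$
A. Aggarwal [1] proved this for $n=o(\sqrt g)$. Other proofs and higher order terms were given in [10, 6], and J. Guo, D. Yang and D. Zagier [11] obtained asymptotics valid for all $n$.

Formulas (1.1) and (1.2) depend on $\mathbf d$ in different ways. The goal of this paper is to solve the uniform large genus problem for the values of $k$ in between. To our knowledge, no formula had been proved or conjectured there.

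**Definition 1.1.** Put $\xi(t):=(tL(t))'=L(t)+1-\frac t2\cot\frac t2$. For $0<k<g$ let $T\in(0,2\pi)$ be the unique solution of
$$\frac{TL'(T)}{2L(T)}=\frac g{g-k},$$
and set $F(t):=\xi(Tt)/\xi(T)$. Set $F(t):=t^2$ if $k=0$, and $F:=0$ if $k=g$. Define
$$\omega_d:=\int_0^1(1-F(t))^d\,dt.$$

**Theorem 1.2 (Main Theorem).** *As $g\to\infty$,*
$$\boxed{\;\langle\tau_{\mathbf d}\lambda_k\rangle_g=b_{g,k}\binom{D}{d_1,\dots,d_n}\frac{\omega_{d_1}\cdots\omega_{d_n}}{\omega_D}\,(1+o(1))\;}\tag{1.3}$$
*uniformly in $\mathbf d$ and $k$, in each of the following ranges.*

*Part I. $n^2\log(2g/j)=o(j)$. This includes $n=o(\sqrt g)$ and $k\le(1-\varepsilon)g$, for any fixed $\varepsilon>0$.*

*Part II. $n$ is bounded and $0\le k\le g$ is arbitrary.*

The proof is in Sect. 6. For $k=g$ we have $\omega_d=1$, and (1.3) is exact. For $k=0$ we have $\omega_d=2^dd!/(2d+1)!!$, and Part I is Aggarwal's theorem, which we do not use.

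**Example 1.3.** Let $n$ be fixed. If $k/g$ has a limit in $(0,1)$ and all $d_i\to\infty$, then
$$\langle\tau_{\mathbf d}\lambda_k\rangle_g\sim b_{g,k}\Big(\frac{8\xi(T)}{T^2}\Big)^{\frac{n-1}2}\frac{(2D+1)!!}{\prod_i(2d_i+1)!!}.$$
The passage from double factorials to factorials occurs when $g-k$ has order $\log g$. If $j/\log g\to\mu$ and $\mu d_i/D\to x_i$, then
$$\langle\tau_{\mathbf d}\lambda_k\rangle_g\sim b_{g,k}\binom{D}{d_1,\dots,d_n}\frac{\Gamma(\mu+1)}{\mu^\mu}\prod_i\frac{x_i^{x_i}}{\Gamma(x_i+1)}.$$

**Remark 1.4.** The range $n=o(\sqrt g)$ is optimal for $k\le(1-\varepsilon)g$. Indeed, $\omega_1=2g/(2g+j)$. For $d_2=\dots=d_n=1$ and $n\asymp\sqrt g$, the dilaton equation shows that the factor $1+o(1)$ in (1.3) must be replaced by $\exp\big(\frac{n^2j}{4g(2g+j)}+o(1)\big)$.

We also obtain a bound that holds without any restriction.

**Proposition 1.5.** *For all $g,n,k,\mathbf d$ one has $\langle\tau_{\mathbf d}\lambda_k\rangle_g\le\binom D{d_1,\dots,d_n}b_{g,k}$.*

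**Remark 1.6.** Our geometric input is A. Buryak's description of the Hodge hierarchy [3]. We turn its first equation into an explicit formula for the $n$-point functions in all genera. For $k=0$ this step is the recursion of K. Liu and H. Xu [13], and an integral formula for those $n$-point functions is due to A. Okounkov [14]. The resulting sum over trees is an additive coalescent [15]. A relation between this process and sticky particles appears in [2].

**Organization of the paper.** Sect. 2 gives the $n$-point formula and proves Proposition 1.5. Sect. 3 evaluates two integrals over coalescence histories. Sects. 4 and 5 estimate the contribution of a single history, and Sect. 6 proves the Main Theorem. Sect. 7 contains further remarks. A local limit estimate is proved in Appendix A.

## 2 Multi-point functions of the Hodge hierarchy

In this section we express the Hodge integrals through an urn model. Let
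$$\mathcal F=\sum_{g,n,k,\mathbf d}\frac{s^{2g}}{n!}\langle\tau_{\mathbf d}\lambda_k\rangle_g\,t_{d_1}\cdots t_{d_n},\qquad \partial=\frac{\partial}{\partial t_0},\qquad U=e^{-L(s\partial)}\partial^2\mathcal F,$$
where genus zero is included. Buryak [3] proved that $U$ solves the intermediate long wave equation
$$\partial_{t_1}U=U\,\partial U+\sum_{m\ge1}2m\,\ell_ms^{2m}\,\partial^{2m+1}U.\tag{2.1}$$
For a nonempty finite set $I$ put $X_I=\sum_{i\in I}x_i$ and
$$V_I(s)=s^{|I|-1}X_I^2\,e^{-L(sX_I)}\sum_{g,k,\mathbf d}s^{2g}\langle\tau_{\mathbf d}\lambda_k\rangle_g\prod_{i\in I}x_i^{d_i}.$$
The genus zero term of the sum is read as $X_I^{|I|-3}$.

**Lemma 2.1.** *One has $V_I(0)=\delta_{|I|,1}$ and*
$$\partial_sV_I=X_I\,\partial_s\big(L(sX_I)\big)\,V_I+X_I\sum_{\{J,K\}}V_JV_K,\tag{2.2}$$
*the sum being over unordered partitions of $I$ into two nonempty sets.*

*Proof.* At $\mathbf t=0$ we have $U=0$ and $\partial U=1$. By the string equation, $s^{1-|I|}V_I$ generates the derivatives of $U$ of order $|I|$ at $\mathbf t=0$, and $\partial$ acts on it as multiplication by $X_I$. By the dilaton equation, $\partial_{t_1}$ acts as $s\partial_s+|I|$. Substitute this into (2.1). ∎

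Now let $I=\{1,\dots,n\}$ and $X=X_I$. A *history* $h$ starts from the partition of $I$ into singletons. It performs $n-1$ mergers of two clusters at increasing times in $[0,1]$. We write $h(t)$ for the partition at time $t$, and $J_e$ for the cluster created by the merger $e$. The symbol $\int dh$ denotes the sum over the choices of clusters and the integral over the times. Iterating Duhamel's formula in (2.2) gives
$$V_I(s)=s^{n-1}\int\prod_eX_{J_e}\,\exp\Big(\sum_{m\ge1}\ell_ms^{2m}\int_0^1\sum_{J\in h(t)}X_J^{2m+1}\,d(t^{2m})\Big)dh.\tag{2.3}$$
The genus zero part of this identity is
$$\int\prod_eX_{J_e}\,dh=X^{n-1}.\tag{2.4}$$

Write $e^{L(t)}=\sum\beta_mt^{2m}$. Choose random integers $m_0\ge0$ and $m_1,\dots,m_j\ge1$ with sum $g$, with probability proportional to $\beta_{m_0}\ell_{m_1}\cdots\ell_{m_j}$. Given them, choose independent times $\theta_0,\dots,\theta_j$ with $\mathbb P(\theta_a\le t)=t^{2m_a}$. Then $\theta^*=\max_a\theta_a$ satisfies $\mathbb P(\theta^*\le t)=t^{2g}$. Expanding (2.3) and comparing degrees, we get
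$$X^2\sum_{\mathbf d}\langle\tau_{\mathbf d}\lambda_k\rangle_g\,x^{\mathbf d}=b_{g,k}\int\mathbb E\,\mathcal P_h\,dh,\qquad \mathcal P_h=X^{2m_0}\prod_eX_{J_e}\prod_{a=1}^j\sum_{J\in h(\theta_a)}X_J^{2m_a+1}.\tag{2.5}$$
An index with $d_i=0$ only multiplies the generating function by $X$. We delete such indices, keep $D$ unchanged, and let $n$ count the remaining ones. If $n=1$ then (1.3) is exact, so assume $n\ge2$.

Take an urn with $d_i$ balls of colour $i$. Give one *slot* to each merger except the last. Give $2m_a+1$ slots to each *block* $a\in\{1,\dots,j\}$ with $\theta_a<\theta^*$. There are at most $D$ slots, and we fill them by drawing without replacement. Call the outcome a *success* if

- the ball of each merger $e$ has its colour in $J_e$, and
- the colours in each block $a$ all lie in one cluster of $h(\theta_a)$.

Let $P^+(h)$ be the probability of success. Let $P^-(h)$ be the probability that there is a success and that $\theta^*$ is later than the last merger. Finally put
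$$R:=\langle\tau_{\mathbf d}\lambda_k\rangle_g\Big/\Big(b_{g,k}\binom D{d_1,\dots,d_n}\Big).$$

**Proposition 2.2.** $\ \big|R-\int P^-dh\big|\le\int(P^+-P^-)\,dh$.

*Proof.* In $\mathcal P_h$, replace the factor belonging to the time $\theta^*$ by the power of $X$ of the same degree. Then divide by $X^2$, using this factor and that of the last merger, and call the result $\mathcal P_h^+$. Restore the factors $X$ of the deleted indices. The coefficient of $x^{\mathbf d}$ in $\mathbb E\mathcal P_h^+$, divided by the multinomial coefficient, is then $P^+(h)$.

If $h(\theta^*)$ has one cluster, then $\mathcal P_h/X^2=\mathcal P_h^+$. This case contributes $\int P^-dh$.

If it has two clusters $J,K$, then $(X_J^{2m+1}+X_K^{2m+1})/X$ is a polynomial whose coefficients are bounded in modulus by those of $X^{2m}$. So $\mathcal P_h/X^2$ is dominated coefficientwise by $\mathcal P_h^+$.

If it has three or more clusters, sum over the three choices of the second last merger. The block factors do not depend on this choice, and the three factors $X_{J_e}$ add up to $2X$. The sum of the $\mathcal P_h/X^2$ is therefore a polynomial dominated by the sum of the $\mathcal P_h^+$. ∎

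By (2.4), $\int P^+dh\le1$. Hence $R\le1$, which proves Proposition 1.5.

## 3 Two integrals over histories

Let $p_i>0$ with $\sum p_i=1$, and put $q_J=\sum_{i\in J}p_i$ and $q_e=q_{J_e}$. In the applications $p_i=d_i/D$.

Place particles of masses $p_i$ at points $u_i\in\mathbb R$ with $\sum p_iu_i=0$. Each cluster moves with velocity equal to the mass on its right minus the mass on its left, and clusters stick when they meet. The centre of mass stays at $0$. This defines a history on $[0,\infty)$.

**Lemma 3.1.** *The image of the measure $2^{1-n}\delta(\sum p_iu_i)\,du$ is $\prod_eq_e\,dh$, and*
$$\int_0^\infty\Big(1-\sum_{J\in h(t)}q_J^3\Big)d(t^2)=3\sum_ip_iu_i^2.\tag{3.1}$$
*The relative positions from which a set $K$ of particles, left alone, coalesces by time $t$ have volume $(2q_Kt)^{|K|-1}$. The coalescence time is nondecreasing and homogeneous of degree one in the initial gaps.*

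*Proof.* Let $\bar u_J$ be the initial centre of mass of $J$. If $J$ merges at time $t_e$ with $K$ on its right, then $\bar u_K-\bar u_J=q_et_e$. These $n-1$ differences and $\sum p_iu_i$ are linear coordinates of determinant $\pm1$.

A history, together with a left–right order at each merger, comes from exactly one $u$. To see this, run the motion backwards and note that all gaps then increase. This proves the first assertion, and the volume follows from (2.4).

Decomposition of the variance gives $\sum p_iu_i^2=\sum_eq_Jq_K(q_J+q_K)t_e^2$, which is (3.1).

Finally, split $K$ into a left and a right part. Their centres of mass approach each other with speed at most $q_K$, with equality for the split of the last merger. So the coalescence time is $\max(\bar u_{\rm right}-\bar u_{\rm left})/q_K$. ∎

The next identity is needed only for Part II.

**Lemma 3.2.** *For $\mu\ge0$, $p_i\ge0$ and $x_i=\mu p_i$,*
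$$\int\prod_eq_e\,\exp\Big(-\mu\sum_{m\ge1}\frac{\zeta(2m)}m\int_0^1\Big(1-\sum_{J\in h(t)}q_J^{2m+1}\Big)d(t^{2m})\Big)dh=\frac{\Gamma(\mu+1)}{\mu^\mu}\prod_i\frac{x_i^{x_i}}{\Gamma(x_i+1)}.\tag{3.2}$$

*Proof.* By (2.3), the left side equals $Q=\lim_{s\to2\pi/\mu}(2\pi)^{1-n}e^{-\mu L(s\mu)}V_I(s)$.

First let the $x_i$ be positive integers. To $J\subset I$ attach an arc of length $sX_J$ and centre $\varphi_J$ on $\mathbb R/2\pi\mathbb Z$, with weight
$$W_J=\exp\Big(\frac1s\int_{\rm arc}(e^{i\varphi}-i\varphi)\,d\varphi\Big)=\exp\big(X_Je^{-L(sX_J)+i\varphi_J}-iX_J\varphi_J\big).$$
Let $Z(s)$ be the sum, over set partitions of $I$, of the integral of $\prod_JV_JW_J\,d\varphi_J$ over the positions in which the arcs are disjoint. By (2.2),
$$\partial_s(V_JW_J)=X_JW_J\sum_{\{K,K'\}}V_KV_{K'}+i\,\partial_s\big(L(sX_J)\big)\,\partial_{\varphi_J}(V_JW_J).$$
When two arcs touch, $W_KW_{K'}=W_{K\cup K'}$. The second term gives boundary terms that cancel between the two orders of touching. The gap between two arcs closes with speed $(X_K+X_{K'})/2$ in each order, so the motion of the boundary cancels the first term. Thus $Z$ is constant.

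We have $Z(0)=\prod_i2\pi x_i^{x_i}/x_i!$. As $s\to2\pi/\mu$ only the trivial partition survives, and it gives $(2\pi)^nQ\,\mu^\mu/\mu!$. This proves (3.2) for positive integers $x_i$.

For fixed positive rational $p_i$, both sides are holomorphic in $\operatorname{Re}\mu>0$, bounded in $\operatorname{Re}\mu\ge1$, and equal on an arithmetic progression. They therefore coincide. The general case follows by continuity. ∎

Taking $n=2$ and $x_2\to\infty$ recovers the classical formula
$$\int_0^1e^{-x\xi(2\pi t)}dt=\frac{x^xe^{-x}}{\Gamma(x+1)}.\tag{3.3}$$

## 4 Estimates for the blocks

In this section we show that the blocks behave like a Poisson process. Put $z=(T/2\pi)^2$ and
$$\nu_m=\frac{j\,\ell_mT^{2m}}{L(T)},\qquad \nu=\nu_1,\qquad \alpha=\frac{3\nu}{2g+j},\qquad \mathcal N(t)=\sum_m(2m+1)\nu_mt^{2m}=(2g+j)F(t).$$
For $k=0$ we take $z=0$ and $\nu_m=g\delta_{m,1}$. We have $\sum\nu_m=j$, $\sum m\nu_m=g$ and $\nu_m\asymp\nu z^{m-1}/m$. Hence $\nu\asymp j/\log(2g/j)$, and the hypothesis of Part I says that $n^2/\nu\to0$.

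Until the end of Sect. 6.1 we work along a sequence satisfying this hypothesis. In particular $D=(2g+j)(1+o(\nu^{-1/2}))$. The letters $c,C$ denote absolute constants.

Since $\mathcal N(t)\asymp\nu t^2/(1-zt^2)$, for $zt^2<1$ we have
$$\nu t^4+\sum_{m\ge2}m^2\nu_mt^{2m}\le C\mathcal N(t)^2/\nu,\qquad t\mathcal N'\le2\mathcal N+C\mathcal N^2/\nu.\tag{4.1}$$
The ratio $F(t)/t^2$ increases from $\alpha$ to $1$ on $[0,1]$, and $F(t)=\alpha t^2(1+O(t^2))$ for $t\le3/4$. Consequently, for each fixed $a>0$,
$$\int_0^1e^{-adF}dt\le C_a\,\omega_d,\qquad \omega_d\ge c(1+\alpha d)^{-1/2},\qquad 2\omega_D\sim\sqrt{\pi/(\alpha D)}.\tag{4.2}$$

The first bound gives $\omega_{D+1}/\omega_D=1+O(1/D)$. Inserting $\tau_1$ therefore multiplies the main term of (1.3) by $2g(1+O(n/g))$. By the dilaton equation, the same holds for the left side. Since $n^2=o(g)$, **we may assume that all $d_i\ge2$.**

**Lemma 4.1.** *The joint law of any set of at most $2j/3$ of the variables $m_1,\dots,m_j$ is at most $C$ times the law of independent variables with $\mathbb P(m)=\nu_m/j$.*

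The proof is in Appendix A. We apply the lemma by splitting the blocks into two halves. Let
$$N(t)=\sum_{a\ge1}(2m_a+1)\mathbf 1_{\theta_a\le t}.$$
For a function $0\le f(m,t)\le1$ put
$$\delta_m=\int_0^1(1-f(m,t))\,d(t^{2m}),\qquad S_f=\sum\nu_m\delta_m,\qquad \sigma^2=\sum\nu_m\delta_m^2.$$

**Lemma 4.2.**

*(a) $\mathbb E\prod_{a\ge1}f(m_a,\theta_a)\le\exp(-S_f+C\sigma+\sigma^2)$.*

*(b) If $\epsilon\ge\nu^{-1/2}$, then with probability at least $1-Ce^{-c\epsilon\nu}$ we have $N(t)\le5D(F(t)+\epsilon)$ for all $t$.*

*(c) If $\sigma\to0$ and $\epsilon\sqrt\nu\to\infty$, then*
$$\mathbb E\Big[\prod_{a\ge1}f(m_a,\theta_a);\ N(t)+n\le D(F(t)+\epsilon)\text{ for all }t\Big]\ge(1-o(1))e^{-S_f}.$$

*Proof.* (a) Given the $m_a$, the expectation is $\prod(1-\delta_{m_a})\le e^{-\sum\delta_{m_a}}$. Use Cauchy–Schwarz, Lemma 4.1 and $e^{-x}\le1-x+x^2/2$ to get
$$\mathbb E\,e^{-r(\sum\delta_{m_a}-S_f)}\le Ce^{r^2\sigma^2},\qquad r>0.$$
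Now take $r=\max(1,1/\sigma)$ and apply Jensen's inequality.

(b) Take $r=c\nu/D$. The same splitting and (4.1) give
$$\mathbb Ee^{rN(t)}\le C\exp\big(re^{2r}\mathcal N(te^{2r})\big)\le Ce^{3r\mathcal N(t)/2}.$$
So $\mathbb P(N(t)\ge2\mathcal N(t))\le Ce^{-c\nu F(t)}$. Sum over $t=1$ and over the points where $F=2^l\epsilon$, $l\ge0$.

(c) By Lemma 4.1 and Chebyshev's inequality, $e^{S_f}\prod(1-\delta_{m_a})\to1$ in probability. Symmetrization and Doob's inequality, applied to each half, give
$$\mathbb E\sup_t|N-\mathcal N|^2\le C\sum m^2\nu_m\le CD^2/\nu.$$
Given the $m_a$, we obtain times with the law weighted by $\prod f$ by keeping $\theta_a$ with probability $f(m_a,\theta_a)$ and resampling it otherwise. The expected number of slots in resampled blocks is at most $C\sum m\nu_m\delta_m\le C\sigma D/\sqrt\nu$. So the required event has probability tending to one under the weighted law as well. ∎

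## 5 The contribution of one history

In this section we estimate $\Pi^\pm(h):=P^\pm(h)/\prod_eq_e$. Choose $A\to\infty$ so slowly that $A^4n/\sqrt\nu\to0$, and put
$$M=A^3n,\qquad \epsilon_0=A/\sqrt\nu,\qquad \eta=\nu^{-1/4}.$$
A cluster is *large* if $q_J\ge3/4$, and *small* otherwise. Let $t_i$ be the first time at which $i$ belongs to a large cluster. Fix a cutoff $t^*$ with $F(t^*)\le1-\eta$, and define
$$\bar t_i=\min(t_i,t^*),\quad F_i=F(\bar t_i),\quad \kappa_i=\frac{F_i}{1-F_i},\quad E=\sum d_iF_i,\quad \tilde E=\sum d_i\kappa_i,$$
$$y(t)=\sum p_i\mathbf 1_{t<\bar t_i},\qquad \rho(t)=\sum p_i\kappa_i\mathbf 1_{t<\bar t_i},\qquad \phi(t)=\mathbf 1_{t<t^*}\Big(1-\sum_{J\in h(t)}q_J^3\Big).$$
Before the cutoff, $y$ is the total mass of the small clusters. We have $\frac7{16}y\le\phi\le3y$ and $\rho\le\tilde E/D$. The *action* of $h$ is
$$\mathcal S=\nu\int\phi\,d(t^2)+\sum_id_iG(\bar t_i),\qquad G(t)=-\log(1-F(t))-\alpha t^2.$$
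It satisfies $E/8\le\mathcal S\le2\tilde E$. Expanding $y+\rho$ into indicators and using (4.1), we get
$$\int(y+\rho)\,d\mathcal N=(1+o(\nu^{-1/2}))\tilde E,\qquad \sum_{m\ge2}m^2\nu_m\int(y+\rho)^2d(t^{2m})\le C\tilde E^2/\nu.\tag{5.1}$$
In the same way, by Minkowski's inequality,
$$1-f\le Cm(y+\rho)\quad\Longrightarrow\quad\sigma\le C\tilde E/\sqrt\nu.\tag{5.2}$$

**Proposition 5.1.** *Let $\Delta=(\tilde E+n)/\sqrt\nu$. If $\tilde E\le c\nu$, then*
$$\Pi^+\le e^{-\mathcal S+C\Delta(1+\Delta)}\prod_K(1+C\kappa_K)^{|K|-1}+Ce^{-c\nu^{3/4}}.$$
*Here $K$ runs over the maximal small clusters of $h$, and $\kappa_K$ is the common value of the $\kappa_i$, $i\in K$.*

*Proof.* **Step 1: two negligible events.** The merger slots succeed with probability at most $C\prod q_e$, whatever the blocks are. By (4.1), $1-t^*\ge c\eta\nu/D$. So the event $\theta^*\le t^*$ has probability at most $e^{-c\nu^{3/4}}$, and this gives the last term.

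Put $\epsilon=C_1(\tilde E+\sqrt\nu)/\nu$ with $C_1$ large. The exceptional event of Lemma 4.2(b) has probability at most $Ce^{-\mathcal S-\sqrt\nu}$, and is absorbed in the first term. We fix blocks outside these two events and drop the conditions on blocks later than $t^*$.

**Step 2: filling the slots.** Fix, for each remaining block, the cluster that is to contain its colours. Call a slot *special* if it belongs to a merger or to a block assigned to a small cluster.

Fill the $n_*$ special slots first, with prescribed colours, $e_i$ of them equal to $i$. This has probability at most $e^{n_*^2/D}\prod p_i^{e_i}$. Let $N_i=N(\bar t_i)\le D$. A special block slot of colour $i$ precedes $\bar t_i$. Ordering these slots by $\bar t_i$ therefore gives $n_*^2\le4\sum e_i(N_i+n)$.

Next fill the other slots in order of time, numbering them $b=0,1,\dots$. For a slot at time $t$, the number of remaining balls outside the large cluster is $B=\sum_{\bar t_i>t}(d_i-e_i)$. The slot succeeds with conditional probability
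$$1-\frac B{D-n_*-b}\le\Big(1-\frac BD\Big)e^{-\frac BD\frac b{D-b}}\le(1-y(t))\exp\Big(\frac2D\sum_{\bar t_i>t}e_i-\frac BD\,\frac b{D-b}\Big).$$
Let $N_i'$ be the number of these slots preceding $\bar t_i$, so that $N_i-n_*\le N_i'\le N_i$. The primitive of $x/(D-x)$ is convex, and its tangent at $x=DF_i$ gives
$$\frac1D\sum_{b<N_i'}\frac b{D-b}\ge-\log(1-F_i)-\kappa_i+\kappa_i\frac{N_i-n_*-1}D.$$
Multiply these bounds and use $N_i\le5D(F_i+\epsilon)$. Each ordinary slot contributes $1-y$. Each special slot of colour $i$ contributes at most $\tilde p_i=p_i(1+C\kappa_i)(1+C\epsilon)$. There remains the common factor
$$\exp\Big(\sum d_i\log(1-F_i)+\tilde E+\tilde E/D-\sum p_i\kappa_iN_i\Big).\tag{5.3}$$

**Step 3: averaging.** Put $\tilde q_J=\sum_{i\in J}\tilde p_i$, and sum over colours and assignments. The mergers contribute at most
$$\prod\tilde q_{J_e}\le e^{Cn\epsilon}\prod_eq_e\prod_K(1+C\kappa_K)^{|K|-1}.$$
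The blocks, together with the last term of (5.3), contribute $\prod f(m_a,\theta_a)$. Here $f=1$ for $t\ge t^*$, and otherwise
$$f(m,t)=e^{-(2m+1)\rho}\Big((1-y)^{2m+1}+\sum_{J\in h(t)\text{ small}}\tilde q_J^{\,2m+1}\Big).$$
We have $\sum_{J\text{ small}}(\tilde q_J-q_J)\le C(\epsilon y+\rho)$ and $\rho\le\epsilon$, and $\epsilon$ is small. It follows that $0\le1-f\le Cm(y+\rho)$, and that
$$1-f(1,t)=\phi+3\rho+O(\epsilon(y+\rho)),\qquad 1-f(m,t)=(2m+1)(y+\rho)+O(m^2(y+\rho)^2).$$
By (5.1),
$$S_f=\nu\int\phi\,d(t^2)-\alpha\sum d_i\bar t_i^{\,2}+\tilde E+O(\epsilon\tilde E).$$
Lemma 4.2(a), (5.2) and (5.3) now give the claim. ∎

From here on the cutoff is given by $F(t^*)=1-\eta$.

**Corollary 5.2.** *For every history, $\Pi^+\le C^n(e^{-cE}+e^{-c\nu^{3/4}})$.*

*Proof.* Apply Proposition 5.1 with the cutoff at $F=1/2$, which reduces $E$ by a factor of at most two. If necessary, lower the cutoff further until $\tilde E=c_1\nu$ with $c_1$ small. For this cutoff $\kappa_i\le1$ and $\mathcal S\ge\tilde E/16$, and $\mathcal S$ dominates the error term. ∎

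**Proposition 5.3.** *Write $d_J=Dq_J$. If all $t_i<t^*$ and $\tilde E\le M$, then*
$$\Pi^-\ge(1-o(1))\,e^{-\mathcal S}\prod_e\big(1-|J_e|/d_{J_e}\big).$$

*Proof.* Fill the merger slots first, in order of time. At least $d_{J_e}-|J_e|$ suitable balls remain for the merger $e$. This gives the product.

Then fill the blocks in order of time, on the event of Lemma 4.2(c) with $\epsilon=\epsilon_0$. Write $\kappa=F/(1-F)$ and $\epsilon'=\epsilon_0/(1-F)^2$, evaluated at the time of the block. A cluster $J$ holds a fraction $\hat q_J\le q_J(1+\kappa+2\epsilon')$ of the remaining balls. By the union bound, a block fails with probability at most
$$(2m+1)\,y\,(1+\kappa+2\epsilon').$$

For $m=1$ we use the sharper bound $\phi+3y\kappa+Cy\epsilon'$. To prove it we may draw the three balls with replacement, at the cost of a factor $1+O(1/(\eta D))$. If there is no large cluster, then $y=1$ and $F\le M/D\le\epsilon_0$, and the failure probability is at most $(1+C\epsilon_0)\phi$. Otherwise it equals
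$$1-\Big(1-\sum\hat q_J\Big)^3-\sum\hat q_J^3,$$
with sums over small clusters. The partial derivatives of this expression lie in $[0,3]$ when $\sum\hat q_J\le1/2$, and $y(1+\kappa+2\epsilon')\le1/4+o(1)$. This proves the sharper bound.

Let $1-f$ be the bound just obtained, capped at $1$. Then $S_f\le\mathcal S+O(\epsilon_0M)=\mathcal S+o(1)$. Since $y\kappa\le\rho$, (5.2) gives $\sigma\to0$, so Lemma 4.2(c) applies. Finally, the event $\theta^*\le t^*$ has probability at most $e^{-c\nu^{3/4}}=o(e^{-\mathcal S})$. ∎

## 6 Proof of the Main Theorem

By Proposition 2.2, it suffices to show that $\int P^+dh$ and $\int P^-dh$ are both asymptotic to $\prod\omega_{d_i}/\omega_D$.

### 6.1 Proof of Part I

We parametrize histories by the positions $u$ of Lemma 3.1, and remove the constraint $\sum p_iu_i=0$ by a shift. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. For $|\gamma|\le\epsilon_0$ put
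$$v_i=u_i+\gamma\chi(u_i)\in[-1,1],\qquad w(v)=\max(1-F(v),\eta).$$

**Lemma 6.1.** *Let $E\le\nu^{2/3}$ and $E'=E+A^2$. Then*
$$t_i\le C\big(|v_i|+\sqrt{E'/\nu}\big),\qquad F(t_i)+\frac{E'}D\asymp F(v_i)+\frac{E'}D,\qquad F(t_i)-F(v_i)=o(\eta).\tag{6.1}$$
*If $E\le M$, then moreover*
$$\mathcal S+\alpha D\gamma^2=-\sum d_i\log w(v_i)+O(\tilde E/\sqrt\nu)+o(1).\tag{6.2}$$

*Proof.* Let $Y(t)=\sum p_i\mathbf 1_{t\le t_i}$, so that $Y(t)\le3E/\mathcal N(t)$. The large cluster has speed at most $Y(t)$ and ends at the origin.

Suppose that $\mathcal N(t_i)\ge C_2E$ with $C_2$ large. Until time $t_i$, particle $i$ moves in one direction with speed between $1-2Y(t_i)$ and $1$. Since $\mathcal N(t)/t^2$ increases,
$$\big||u_i|-t_i\big|\le2t_iY(t_i)+\int_{t_i}^1Y\,dt\le CE\,t_i/\mathcal N(t_i).$$
For the remaining $i$, both $t_i$ and $|u_i|\le t_i+\int_0^1Y$ are $O(\sqrt{E/\nu})$. In both cases (4.1) gives
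$$|\mathcal N(u_i)-\mathcal N(t_i)|\le CE\,(1+\mathcal N(t_i)/\nu).$$
Also $|F(v_i)-F(u_i)|\le C\alpha(|\gamma u_i|+\gamma^2)$. This proves (6.1).

By (4.1), $tG'(t)\le C\mathcal N F/(\nu(1-F))$. Replacing $\bar t_i$ by $\min(|u_i|,t^*)$ in $\sum d_iG(\bar t_i)$ therefore costs $O(E\tilde E/\nu)$. Since $\alpha(1-t^{*2})\le\eta$, removing the cutoff from the quadratic terms costs $O(\eta^2\tilde E)$. Thus (3.1) gives (6.2) for $\gamma=0$.

Finally, Taylor's formula gives
$$\log w(u_i)-\log w(v_i)=2\alpha\gamma u_i+\alpha\gamma^2+O\big(\epsilon_0(F(u_i)+\alpha\gamma^2)\big).$$
Multiply by $d_i$, sum, and use $\sum d_iu_i=0$ and $\epsilon_0M\to0$. ∎

On $\{E\le\nu^{2/3}\}$ we have $\sum p_i\chi(u_i)\to1$. The map $(u,\gamma)\mapsto v$ is injective there, because for fixed $v$ the sum $\sum p_iu_i$ decreases in $\gamma$. Its Jacobian is
$$\prod_i(1+\gamma\chi'(u_i))\cdot\sum_i\frac{p_i\chi(u_i)}{1+\gamma\chi'(u_i)}=1+o(1),$$
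since $n\epsilon_0\to0$. By Lemma 3.1 and the last formula of (4.2),
$$\omega_D\int_{E\le\nu^{2/3}}P^\pm dh=(1+o(1))\,2^{-n}\int\Pi^\pm e^{-\alpha D\gamma^2}dv,\tag{6.3}$$
the right side being taken over the image of this map.

**A product measure.** Let $\mathbb P^*$ be the law of independent $v_i\in[-1,1]$ with densities proportional to $w^{d_i}$. Since $d_i\ge2$, (4.2) gives $(3\eta)^{d_i}\le C\eta^2\omega_{d_i}$. As $n\eta^2\to0$,
$$2^{-n}\int\prod w(v_i)^{d_i}dv\sim\prod\omega_{d_i},\qquad \mathbb P^*\big(\min_iw(v_i)\ge3\eta\big)\to1.\tag{6.4}$$
Put $B_i=(1+d_iF)\,w^{-3/2}$. Then $B_iw^{d_i}\le Ce^{-d_iF/8}$, and (4.2) gives
$$\mathbb E^*B_i(v_i)\le C,\qquad \big(|v|+\sqrt{M/\nu}\big)\frac{B_i(v)w(v)^{d_i}}{\omega_{d_i}}\le C\big(1+\sqrt{Mp_i}\big).\tag{6.5}$$
Let $E^*=\sum d_i(1-w(v_i))/w(v_i)$. Using $w\ge\eta$ and $e^x\le1+xe^x$, we obtain in the same way
$$\mathbb E^*E^*\le Cn,\qquad \mathbb E^*e^{\eta E^*/16}\le e^{C\eta n}.\tag{6.6}$$
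By (6.1), $\tilde E\le C(E^*+E+A^2)$.

It remains to control mergers of small clusters. Call $K\subset I$ *crowded* if $|K|\ge2$ and $q_K\le|K|/(AM)$. Fix a large constant $C_3$. Let $\mathcal C_K$ be the event that the particles of $K$, started at the points $v_i$ and left alone, coalesce by time $C_3(\min_{i\in K}|v_i|+\sqrt{M/\nu})$. If $E\le M$, then $\mathcal C_K$ holds for every small cluster $K$, by (6.1) and the last assertion of Lemma 3.1. Put
$$\Gamma_K=\frac{C_3^{|K|}}{d_K}\,\mathbf 1_{\mathcal C_K}\prod_{i\in K}B_i(v_i).$$

**Lemma 6.2.** $\ \sum_{K\text{ crowded}}\mathbb E^*\Gamma_K\to0$.

*Proof.* Let $r=|K|$. Fix the coordinate of smallest modulus, and integrate over the others using the volume in Lemma 3.1 and (6.5). This gives
$$\mathbb E^*\Gamma_K\le C^rD^{-1}q_K^{r-2}\prod_{i\in K}\big(1+\sqrt{Mp_i}\big).$$
Since $\sum_i(1+\sqrt{Mp_i})\le2M$, the sum is at most
$$\frac1D\sum_{r\ge2}\frac{(CM)^r}{r!}\Big(\frac r{AM}\Big)^{r-2}=O(M^2/D)=o(1).\qquad∎$$

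**The upper bound.** By (4.2), $\prod\omega_{d_i}\ge(c/\sqrt\nu)^n$, and $n\log\nu=o(\nu^{2/3})$. So the terms $e^{-c\nu^{3/4}}$ are negligible. By Corollary 5.2 and (2.4), so are the histories with $E>\nu^{2/3}$.

If $M<E\le\nu^{2/3}$, then Corollary 5.2 and (6.1) give $\Pi^+\le C^ne^{-cM}\prod e^{-cd_iF(v_i)}$. By (4.2), this range contributes at most $C^ne^{-cM}\prod\omega_{d_i}=o(\prod\omega_{d_i})$ to (6.3).

For $E\le M$ we use Proposition 5.1 and (6.2). The clusters that are not crowded satisfy $\sum(|K|-1)\kappa_K\le AM\tilde E/D\le\Delta$. For a crowded maximal small cluster, (6.1) gives $(1+C\kappa_K)^{3(|K|-1)/2}\le1+\Gamma_K$. By Hölder's inequality and (6.4), this range contributes at most
$$(1+o(1))\prod\omega_{d_i}\cdot\Big(\mathbb E^*\mathbf 1_{E\le M}\,e^{C\Delta(1+\Delta)}\Big)^{1/3}\Big(\mathbb E^*\mathbf 1_{E\le M}\prod_K(1+\Gamma_K)\Big)^{2/3},$$
where $K$ runs over the crowded maximal small clusters.

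These clusters are disjoint, and the $\Gamma_K$ of disjoint sets are independent. So the second expectation is at most $\exp\sum_{\rm crowded}\mathbb E^*\Gamma_K\to1$.

In the first expectation we have $\Delta\le CE^*/\sqrt\nu+o(1)$, and also $\Delta=o(\nu^{1/4})$ because $\tilde E\le M/\eta$. The part $E^*\le\sqrt\nu$ contributes at most $1+o(1)$, by (6.6) and bounded convergence. On the rest $\Delta(1+\Delta)=o(\eta E^*)$, so it contributes at most $e^{C\eta n-\eta\sqrt\nu/32}\to0$. Therefore
$$\omega_D\int P^+dh\le(1+o(1))\prod\omega_{d_i}.$$

**The lower bound.** The variable $\sum p_iv_i$ has mean zero and, by (6.5), variance $O(1/\nu)$. So with $\mathbb P^*$-probability tending to one,
$$E^*\le An,\qquad \min w(v_i)\ge3\eta,\qquad \Big|\sum p_iv_i\Big|\le\epsilon_0/4,\qquad \sum_{\rm crowded}\Gamma_K=o(1).$$
For such $v$, all but $o(1)$ of the mass lies in $[-\frac18,\frac18]$. Hence $v$ comes from a pair $(u,\gamma)$ with $\sum p_iu_i=0$ and $|\gamma|\le\epsilon_0$.

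We check the hypotheses of Proposition 5.3 by continuity. Replacing $u$ by $ru$, $0<r\le1$, multiplies all times by $r$. As long as $\max t_i\le t^*$ and $\tilde E\le M$, Lemma 6.1 with $\gamma=0$ gives
$$1-F(t_i)\ge2\eta,\qquad E\le8\mathcal S=O(An+A^2),\qquad \tilde E=O(An+A^2)=o(M).$$
So both hypotheses persist up to $r=1$.

Separating large clusters, small clusters that are not crowded, and crowded small clusters, we find
$$\sum_e\frac{|J_e|}{d_{J_e}}\le\frac{2n^2}D+\frac{nAM}D+\sum_{\rm crowded}\Gamma_K=o(1).$$
Proposition 5.3 and (6.2) now give $\Pi^-e^{-\alpha D\gamma^2}\ge(1-o(1))\prod w(v_i)^{d_i}$. By (6.3) and (6.4),
$$\omega_D\int P^-dh\ge(1-o(1))\prod\omega_{d_i}.$$
Since $P^-\le P^+$, Part I is proved. ∎

### 6.2 Proof of Part II

We pass to subsequences. If $j/\log g\to\infty$, then Part I applies. So assume that $n$ is fixed, that $j/\log g\to\mu<\infty$, and that the $p_i$ converge. Put $x_i=\mu\lim p_i$.

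Singularity analysis [9] gives, locally uniformly in $x\in\mathbb C$,
$$(2\pi)^{2g}[t^{2g}]\,e^{(x+1)L(t)}=2^{x+1}g^x\big(1/\Gamma(x+1)+O(1/g)\big).$$
Cauchy's formula on the circle $|x|=j/\log g$, as in [12], then gives
$$(2\pi)^{2g}\,b_{g,g-j}\sim\frac{2^{\mu+1}}{\Gamma(\mu+1)}\,\frac{(\log g)^j}{j!}.$$
The expected number of ordered $r$-tuples of distinct blocks with parameters $a_1,\dots,a_r$ equals
$$\ell_{a_1}\cdots\ell_{a_r}\;b_{g',\,g'-j+r}\big/b_{g,g-j},\qquad g'=g-\textstyle\sum a_l,$$
and is zero if $r>j$. It tends to $\prod_l\mu\zeta(2a_l)/a_l$. The expected number of blocks with parameter $m$ is bounded uniformly in $m$: by the same formula for $m\le g/2$, and trivially otherwise.

Hence, for each $t_0<1$, the blocks with $\theta_a\le t_0$ converge to a finite Poisson process of intensity $\mu\zeta(2m)m^{-1}d(t^{2m})$. Moreover $\theta^*\to1$, and any fixed number of drawn balls become independent. By dominated convergence, $\int P^\pm dh$ both tend to the left side of (3.2).

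On the other hand, for $j\ge1$ we have $T\to2\pi$ and $L(T)\sim\log g$. So $d_iF(t)\to x_i\,\xi(2\pi t)$ for $t<1$, and this holds trivially for $j=0$. By (3.3), $\prod\omega_{d_i}/\omega_D$ tends to the right side of (3.2). Lemma 3.2 completes the proof. ∎

## 7 Further remarks

Theorem 1.2 gives the leading term only. It does not cover growing $n$ with $n^2$ comparable to or larger than $j/\log(2g/j)$. For $k=0$ that regime is treated in [11], and Remark 1.4 shows that (1.3) then needs a correction. Formula (2.5) is exact for all $n$, so it can serve as a starting point both for this regime and for the higher order terms.

## Appendix A. Proof of Lemma 4.1

Let $\mathbb P_0$ make $m_0,\dots,m_j$ independent, with $\mathbb P_0(m_a=m)=\nu_m/j$ for $a\ge1$ and $\mathbb P_0(m_0=m)\propto\beta_mT^{2m}$. Our law is $\mathbb P_0$ conditioned on $\sum m_a=g$. It suffices to show that the largest atom of a sum of $\lceil j/3\rceil$ of the variables $m_1,\dots,m_j$ is $O(\mathbb P_0(\sum m_a=g))$. We argue along subsequences.

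If $k$ is constant, then $z\to0$ and $\sum m_a-j$ converges to a Poisson variable of mean $k$. So $\mathbb P_0(\sum m_a=g)\ge c$, and we are done.

If $k\to\infty$, then $\nu z\to\infty$. The sum $m_1+\dots+m_j$ has mean $g$ and variance $\varsigma^2\asymp\nu z/(1-z)^2$. The third absolute central moments add up to $O(\nu z/(1-z)^3)=o(\varsigma^3)$, and $\mathbb E_0m_0=o(\varsigma)$. So $(\sum m_a-g)/\varsigma$ is asymptotically standard normal.

Put $\Lambda(z)=\sum\zeta(2m)z^m/m$. The characteristic function of $m_1$ is $\Lambda(ze^{i\vartheta})/\Lambda(z)$. We claim that, with $x=\vartheta/(1-z)$,
$$\big|\Lambda(ze^{i\vartheta})/\Lambda(z)\big|^j\le(1+x^2)^{-c\nu z},\qquad|\vartheta|\le\pi.\tag{A.1}$$
For $z$ bounded away from $1$, this follows from $\mathbb P_0(m_1=1)\,\mathbb P_0(m_1=2)\ge cz$. For $z$ near $1$, note that $\Lambda(z)+\log(1-z)$ has nonnegative coefficients and is analytic in $|z|<4$. Hence
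$$-C\le\operatorname{Re}\Lambda(ze^{i\vartheta})\le\Lambda(z)-c\log(1+x^2),\qquad|\operatorname{Im}\Lambda(ze^{i\vartheta})|\le C\min(1,|x|).$$
Since $\Lambda(z)$ is large and $j\asymp\nu\Lambda(z)$, (A.1) follows.

Fourier inversion and (A.1) bound the largest atom by $C/\varsigma$. By dominated convergence they also give $\mathbb P_0(\sum m_a=g)\sim1/(\sqrt{2\pi}\,\varsigma)$. ∎
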